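# The Mixed Phase of the Quantized Hall Insulator

Claude

*Autonomous unpublished manuscript*

**Abstract.** An incoherent network of quantum Hall puddles is known to have a quantized Hall resistance when all puddles share one filling fraction $1/k$. We solve the network for arbitrary fractions $1/k_i$. In linear response the Hall resistance is exactly $(h/2e^2)\langle k_a+k_b\rangle$, where $a$ and $b$ are the puddles at which a random spanning tree branches toward the four leads. This yields bounds, and a necessary and sufficient condition for quantization. For power-law junctions with generic exponents, we prove that every finite network becomes quantized again at small current or low temperature, at an integer that may be even. In a macroscopic mixture of $1/k$ and $1/k'$ puddles with $k<k'$, the plateau at $k$ survives, with an error at most of order $T^{k'-k}$, whenever the $1/k$ puddles percolate. The plateau at $k'$ is lost at any concentration of $1/k$ puddles.

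## I. Introduction

In a quantized Hall insulator (QHI), the longitudinal resistivity diverges at low temperature while the Hall resistivity stays at $kh/e^2$. This behavior has been seen next to the $1/3$ quantum Hall (QH) liquid, even under non-linear bias [1], and next to the integer liquid [2].

Shimshoni and Auerbach (SA) [3] explained it with a network of $1/k$ puddles joined by tunnel barriers. They proved from Kirchhoff's laws that $V_H=k(h/e^2)I$ at any bias. A related linear-response result is the semicircle law [4]. Later work has mainly examined their assumption of incoherence: interference spoils the quantization [5], and dephasing has been argued to restore it [6]. Ref. [7] is a review.

SA also assumed that all puddles have the same $k$, and noted that their argument fails otherwise. They expected this "mixed phase" to be unquantized and to keep a finite width as $T\to0$. The difficulty is that with several fractions the Hall voltages no longer cancel around loops, so they redistribute the currents.

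The closest results concern other models. In an Ohmic continuum, the Hall coefficient of a two-phase composite is fixed by its conductivity, and is dominated by the better conductor when that phase percolates [8]. The weak-field Hall coefficient of a planar composite is an average weighted by a positive Jacobian [9]. Additional plateaux have been found in finite inhomogeneous QH samples [10] and in particular mosaics [11]. These results do not cover a puddle network, where dissipation occurs in junctions that may be non-linear and that depend on both adjoining fractions.

Here we remove the assumption of a single $k$. The main result is an exact formula for the Hall resistance as an average over spanning trees. It builds on the determinantal description of tree branch points due to Kenyon and Fomin [12], and on the all-minors matrix-tree theorem [13]. To our knowledge, its connection with the Hall resistance and the consequences drawn below are new.

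We keep the assumption of incoherent transport between junctions. All limits $T\to0$ and $I\to0$ refer to that model.

Section II derives the exact formulas. Section III treats a finite network with non-linear junctions, and Sec. IV a macroscopic random mixture. Section V collects the conclusions and open questions. The longer proofs are in Appendices A and B.

## II. The Hall Resistance of a Mixed Puddle-Network

We set $h/e^2=1$ and $\sigma=\mathrm{sgn}(B)$. Take a finite connected planar graph whose vertices are puddles and whose bonds are tunnel barriers. Puddle $i$ has filling fraction $1/k_i$. Leads run from boundary puddles to infinity without crossing. The bonds and leads divide the plane into *faces*: bounded plaquettes, and one outer face between each pair of consecutive leads.

Current conservation is solved by a stream function $\psi$ on the faces. If the bond $e=(i\to j)$ has face $f$ on its left and $f'$ on its right, its current is

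$$I_e=\psi_f-\psi_{f'} .\tag{1}$$

The lead currents fix $\psi$ on the outer faces, up to a constant. For any other function $\chi$ on the faces we write $\chi_e=\chi_f-\chi_{f'}$.

The edge of a puddle equilibrates between junctions, and its potential changes by $k_i$ times the current withdrawn. The segment of puddle $i$ facing $f$ therefore has potential

$$\mu_{if}=u_i+\sigma k_i\psi_f ,\tag{2}$$

with one constant $u_i$ per puddle. Let $\phi_{ie}$ be the mean of the potentials just before and just after junction $e$. Define $\phi_\ell$ in the same way at a lead $\ell$. The junction law is

$$V_e(I_e)=\phi_{ie}-\phi_{je}=u_i-u_j+\tfrac{\sigma}{2}(k_i-k_j)(\psi_f+\psi_{f'}).\tag{3}$$

The bias between the two incoming edges is $V_e+(k_i+k_j)I_e/2$, so $V_e(I)$ is equivalent to the two-terminal characteristic of the junction [14]. We take $V_e$ continuous, odd, strictly increasing and unbounded. As in Ref. [3], it is unchanged by field reversal. For equal $k_i$, this is the SA model.

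Summing Eq. (3) counterclockwise around a plaquette $f$ eliminates the $u_i$:

$$\sum_{e=(i\to j)\in\partial f}\Big[V_e(I_e)+\tfrac{\sigma}{2}(k_i-k_j)I_e\Big]=0 .\tag{4}$$

For two stream functions, define

$$A_i(\chi,\psi)=\tfrac12\sum(\chi_f\psi_g-\chi_g\psi_f),\tag{5}$$

summed over consecutive faces $f,g$ counterclockwise around $i$. This is the signed area of the polygon with vertices $(\chi_f,\psi_f)$. Each bond contributes oppositely at its two ends, so

$$\sum_iA_i(\chi,\psi)=|Q| ,\tag{6}$$

where $|Q|$ is the signed area of the polygon $Q$ formed by the values on the outer faces.

Now multiply each mean potential at puddle $i$ by the current that $\chi$ sends out through the same bond or lead, and sum. The $u_i$ term drops out, and what remains is $-\sigma k_iA_i(\chi,\psi)$. Summing over $i$ gives the basic identity

$$\sum_\ell\phi_\ell\chi_\ell=\sum_eV_e(I_e)\chi_e+\sigma\sum_ik_iA_i(\chi,\psi).\tag{7}$$

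Here $\chi$ is an arbitrary test pattern and $\chi_\ell$ is the current it injects at lead $\ell$. If $\chi$ vanishes on the outer faces, the right side is the sum of the left sides of Eqs. (4), weighted by $\chi_f$.

*Lemma 1: For given lead currents, Eqs. (4) have exactly one solution for the bond currents.*

Given two solutions, use their difference as the test pattern and subtract. The area terms cancel by antisymmetry. This leaves $\sum_e[V_e(I_e)-V_e(I'_e)](I_e-I'_e)=0$, so $I_e=I'_e$.

For existence, fix any $\hat\psi$ with the right outer values and take $\chi=\psi-\hat\psi$. The first sum on the right of Eq. (7) grows faster than linearly in $\max|I_e|$, and the second at most linearly. The vector field (4) thus points outward on a large sphere, and has a zero by Brouwer's theorem. Q.E.D.

Consider current leads at $\mp x$ and voltage leads at $\pm y$. Then $\psi=I$ on the two upper outer faces and $\psi=0$ on the lower ones. Choose $\chi=1$ on the two right outer faces and $\chi=0$ on the left ones. The left side of Eq. (7) is then the transverse voltage $V_y$, and $|Q|=I$. The Hall voltage $V_H$ is the part of $V_y$ that is odd in $\sigma$.

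Let $\psi^\pm$ be the solutions for $\sigma=\pm1$, and define

$$\tilde r_e=\frac{V_e(I_e^+)-V_e(I_e^-)}{I_e^+-I_e^-}>0 .\tag{8}$$

Any positive value may be used where $I_e^+=I_e^-$.

*Lemma 2: Let $\chi$ be the unit flow from $+y$ to $-y$ in the ordinary resistor network $\tilde r_e$. At any bias,*

$$V_H=\sum_ik_i\,A_i\!\left(\chi,\tfrac12(\psi^++\psi^-)\right).\tag{9}$$

Subtract Eq. (7) at $\sigma=-1$ from Eq. (7) at $\sigma=+1$. The dissipative terms give $\sum_e\tilde r_e\chi_e(I_e^+-I_e^-)$. This vanishes, because $\chi$ obeys the ordinary loop law and $\psi^+-\psi^-$ is zero on the outer faces. Q.E.D.

For equal $k_i$, Eqs. (6) and (9) reduce to the SA theorem.

We turn to linear response, $V_e=r_eI_e$, where the areas can be evaluated. A spanning tree $\tau$ contains one path between the current leads. Let $a$ and $b$ be the puddles where the tree paths from $+y$ and $-y$ first meet it. Each bond outside $\tau$ closes one loop in $\tau$. Orient that bond as $i\to j$, counterclockwise along its loop, and define

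$$W(\tau)=\prod_{e\notin\tau}\Big[r_e+\tfrac12(k_i-k_j)\Big].\tag{10}$$

*Theorem 1: For any fractions $1/k_i$ and any $r_e>0$, the sum $Z=\sum_\tau W(\tau)$ is positive, and*

$$R_H\equiv\frac{V_H}{I}=\Big\langle\frac{k_a+k_b}{2}\Big\rangle\equiv\frac1Z\sum_\tau W(\tau)\,\frac{k_a+k_b}{2}.\tag{11}$$

The proof has three steps. We allow any number of leads until the last one, since Sec. IV needs this generality.

First, let $\chi$ and $\psi$ both be solutions at $\sigma=+1$. Apply Eq. (7) to $\psi^-$ with test pattern $\chi$, and to $\chi$ with test pattern $\psi^-$. The right sides coincide, which is Onsager's relation: reversing the field exchanges the roles of the two patterns. The part of $\sum_\ell\phi_\ell\chi_\ell$ that is odd in $\sigma$ is therefore its part antisymmetric in $\chi$ and $\psi$. By Eq. (7) this equals

$$\sum_ik_iA_i(\chi,\psi).\tag{12}$$

Second, write Eq. (4) as

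$$\sum_{e\in\partial f}\big[r_e+\tfrac12(k_i-k_j)\big](\psi_f-\psi_{f'})=0 .$$

Let $M$ be the matrix of this system, and $M_0$ its restriction to the plaquette columns. The quadratic form of $M_0$ is $\sum_er_e\psi_e^2>0$, so $\det M_0>0$.

Append to $M$ two rows that pick out given faces $f$ and $g$. Replace the outer-face columns by their two linear combinations with the outer values of $\chi$ and $\psi$ as coefficients. By the Schur complement formula, this square matrix has determinant $(\chi_f\psi_g-\chi_g\psi_f)\det M_0$.

Expand the same determinant by linearity in each row of $M$. In each term, every plaquette selects one bond through which to exit. If the exits form a cycle, the corresponding rows add to zero and the term vanishes. Otherwise the exits lead each face $f$ to a definite outer face $f^\tau$, and the unselected bonds form a spanning tree $\tau$. Every spanning tree arises once.

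A plaquette lies inside the loop closed by its exit bond, so the coefficient of the term is $W(\tau)$. With unit coefficients and one exit per plaquette, the plaquette determinant is 1 and the solution at $f$ is the outer value at $f^\tau$. Hence $\det M_0=Z$, and

$$\chi_f\psi_g-\chi_g\psi_f=\big\langle\chi_{f^\tau}\psi_{g^\tau}-\chi_{g^\tau}\psi_{f^\tau}\big\rangle .\tag{13}$$

Third, Eqs. (5) and (13) give

$$A_i(\chi,\psi)=\langle s_i(\tau)\rangle ,\tag{14}$$

where $s_i(\tau)$ is the area obtained by replacing each face $f$ around $i$ by $f^\tau$. The face $f^\tau$ changes only when we cross a branch at $i$ that contains a lead, counting a lead at $i$ as such a branch. By planarity, these branches occur in the cyclic order of the leads. So $s_i(\tau)$ is the area of a polygon inscribed in $Q$, traversed in the same sense, with one side for each such branch.

For four leads and $I=1$, $Q$ is the unit square. Then $s_i=1/2$ if three such branches meet at $i$, $s_i=1$ if four meet, and $s_i=0$ otherwise. Thus $\sum_ik_is_i=(k_a+k_b)/2$. Q.E.D.

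Two consequences are immediate.

**Bounds.** The weights are non-negative if $r_e\ge|k_i-k_j|/2$ on every bond. This says that the two-terminal conductance of a junction does not exceed the smaller of its two filling fractions, which holds for weak tunneling. Then

$$k_{\min}\le R_H\le k_{\max}.\tag{15}$$

**Criterion for quantization.** *$R_H$ is independent of the junction resistances if and only if $k_a+k_b$ is the same for all spanning trees.* Sufficiency is clear from Eq. (11). For necessity, send the resistances outside any chosen tree to infinity, so that this tree dominates. In particular, a puddle that cannot be a branch point may have any filling fraction.

## III. The Non-Linear Transport

We use the junction laws of Refs. [3,15], with the current and voltage scales set to one:

$$V_e=\mathrm{sgn}(I)\,\big(|I|/D_e\big)^{\alpha_e}\quad(T=0),\qquad r_e\propto T^{1-1/\alpha_e}\quad(\text{low bias}),\tag{16}$$

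with $0<\alpha_e<1$. Call the exponents *generic* if

$$\prod_e\alpha_e^{n_e}\neq1\quad\text{for all } n_e\in\{0,\pm1\},\text{ not all zero}.\tag{17}$$

This holds with probability one if the exponents have a joint probability density, as in Ref. [3].

Let $\tau_*$ be the tree obtained by inserting bonds in order of decreasing $\alpha_e$, skipping any that would close a loop. Let $a_*,b_*$ be its branch points.

*Theorem 2: For any finite network with generic exponents there is a $\theta>0$ such that*

$$R_H=\tfrac12(k_{a_*}+k_{b_*})+O(T^\theta)\qquad(\text{linear response},\ T\to0),\tag{18}$$

$$V_H/I=\tfrac12(k_{a_*}+k_{b_*})+O(I^\theta)\qquad(T=0,\ I\to0).\tag{19}$$

*In the second limit the longitudinal voltage obeys $V\simeq(I/D_*)^{\alpha_*}$. Here $\alpha_*$ and $D_*$ belong to the bond of smallest exponent on the path of $\tau_*$ between the current leads.*

Equation (18) follows from Theorem 1. The tree $\tau_*$ uniquely minimizes $\sum_{e\in\tau}1/\alpha_e$, so the weight of every other tree is smaller by a positive power of $T$.

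Equation (19) is proved in Appendix A. The delicate point is that $\tilde r_e$ becomes anomalously large on any bond whose current cancels. Condition (17) excludes such cancellations. The longitudinal law is the critical-path picture [16] anticipated by SA for very small currents.

Since the $k_i$ are odd, the limit is an *integer*, and it can be even. Branch points at a $1/3$ puddle and a $1/5$ puddle give $4h/e^2$. The value depends only on the ordering of the exponents, so it is unaffected by changes of field that preserve this ordering, the graph and the $k_i$.

The bound (15) can fail at intermediate bias. Take three puddles in a row, with $k_1=k_3<k_2$. Attach the leads $-x,-y$ to the first and $+x,+y$ to the third. Join the first two by an upper junction with $\alpha=1/7$ and a lower one with $\alpha=1/5$, and the last two by a single junction.

Consider weak tunneling, at a bias where the parallel junctions share the current equally. The lower one then carries a fraction $5/12$ of the test current. Hence $A_2=\frac I2(\frac5{12}-\frac12)$, and Eq. (9) gives $V_H/I=k_1-(k_2-k_1)/24<k_{\min}$.

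## IV. The Macroscopic Mixture

We now take the size to infinity first, in linear response. Place the puddles on a triangular lattice, drawn as the square $[0,L]^2$ with one diagonal in each cell. Independently, each puddle has $k_i=k$ with probability $p$ and $k_i=k'$ otherwise, where $k<k'$ are odd. Electron tunneling between the two Luttinger liquid edges gives [14,17]

$$r_e=T^{\,2-k_i-k_j}/D_e .\tag{20}$$

The $D_e$ are independent of the $k_i$ and of each other. They have a common distribution on a fixed interval $[D_-,D_+]$ with $D_->0$.

To impose a uniform current density, attach a lead to every boundary puddle. On each outer face, set $(\chi,\psi)$ equal to the midpoint $(x,y)$ of the adjacent boundary bond. Then $Q$ is convex and $|Q|=L^2-\frac12$. By Eq. (12), the field-odd mean transverse field and the dissipation per unit area are

$$\rho_{xy}=\frac1{|Q|}\sum_ik_iA_i(\chi,\psi),\qquad\rho_{xx}=\frac1{|Q|}\sum_er_eI_e^2 .\tag{21}$$

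At low $T$ the weights (10) are positive, and Eq. (14) gives $k\le\rho_{xy}\le k'$.

*Theorem 3: There are positive constants $c,C,T_0$, depending only on $p,k,k',D_\pm$, such that the following hold for $T<T_0$.*

*(a) If $p>1/2$, then almost surely, for all sufficiently large $L$,*

$$0\le\rho_{xy}-k\le C\,T^{k'-k},\qquad c\,T^{2-2k}\le\rho_{xx}\le C\,T^{2-2k}.\tag{22}$$

*(b) For all $p$ and $L$, the disorder average satisfies*

$$\overline{\rho_{xy}}\le pk+(1-p)k'+CT^2 .\tag{23}$$

*(c) If $p<1/18$, then almost surely $\liminf_{L\to\infty}\rho_{xy}\ge k+c$.*

The proof is in Appendix B. For $k\ge3$, part (a) describes a QHI in which any fraction below one half of the puddles may be foreign. It is the network counterpart of the percolation result of Ref. [8]. Its proof applies equally if the foreign puddles have finitely many different values $k_i\ge k'$.

Part (b) shows that the plateau at $k'$ has no such protection. Together, (b) and (c) show that for $0<p<1/18$ the mean Hall resistivity stays away from both plateaux as $T\to0$. In this model, they establish the unquantized mixed phase of finite width that SA expected.

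## V. Summary and Final Remarks

A Hall measurement on a puddle network reads the inverse filling fraction at the branch points of a random spanning tree. Uniformity of the puddles is one way to make this reading quantized, and we have found two others. In a finite sample, a single tree takes over at small bias or temperature. In a large sample, a percolating species of smallest $k$ captures the branch points.

These results suggest two experimental tests. A small sample with several fractions can show even as well as odd plateaux in the field-antisymmetrized Hall resistance, and these sharpen as the bias decreases. In a large sample the plateau is asymmetric: it tolerates puddles of lower density but not puddles of higher density. With a minority of $1/5$ puddles among $1/3$ puddles, for example, $\rho_{xx}\sim T^{-4}$ while the Hall deviation is $O(T^2)$.

Several questions remain open. We have not proved that the plateau at $k$ ends exactly at $p=1/2$. For $1/18\le p\le1/2$ we have only the bounds $k\le\rho_{xy}\le k'$ and (23). We do not claim that the exponent of the Hall error in Eq. (22) is optimal. The constants in Theorem 2 depend on the network, so the non-linear Hall response of an infinite mixture is not determined. Finally, in a real sample the low-temperature limits are cut off when the dephasing length exceeds the puddle size [5].

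## Appendix A: Derivation of the Small-Current Limit

Constants here may depend on the network, but not on $I$.

Suppose that a connected part of the network has no current lead and is attached to the rest only at puddle $i$. It lies in one face $f$ of the rest. Zero currents and the uniform potential $\mu_{if}$ solve its equations, so by Lemma 1 this is its state. We delete all such parts, moving any voltage lead they hold to $i$. This changes neither $V_y$ nor $a_*,b_*$.

Represent the source by an extra bond $s$ joining the current leads, with $I_s=I$. Below, $t$ denotes a bond of $\tau_*$ and $e$ a bond outside it. Write $t\sim e$ if $t$ lies on the loop that $e$ closes in $\tau_*$, and likewise for $s$. By construction,

$$t\sim e\ \Longrightarrow\ \alpha_t>\alpha_e .$$

The graph including $s$ has no cut vertex. Hence every bond is reached by a chain $s\sim t_1\sim e_1\sim t_2\sim\cdots$.

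Current conservation reads

$$I_t=\sum_{e\sim t}\pm I_e ,\tag{A1}$$

where the sum includes $s$ if $t\sim s$.

**All currents are small.** Let $I\psi^*$ be the flow along the path of $\tau_*$ between the current leads, and let $J$ be the largest magnitude of a bond current. Use Eq. (7) with $\chi=\psi-I\psi^*$. The area terms are at most $CI(J+I)$. A bond with current at most $2I$ contributes at least $-CI$ to the first sum. Any other bond contributes at least half its dissipation.

So either $J\le2I$, or $J^{1+\alpha}\le CI(1+J)$ for one of the exponents $\alpha$. In both cases $J\le CI^{1/2}$ for small $I$.

**The Hall terms are small on every loop.** For small $I$, the voltages inside a loop are at most a constant times the largest voltage on it. Suppose this fails along a sequence $I\to0$. Divide the voltages on and inside the loop by their maximum, and pass to a convergent subsequence.

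Since all $\alpha<1$, currents are negligible compared with voltages, and Eq. (4) shows that the limit is the gradient of a potential. This potential is constant on the loop but not inside. It therefore has an extremum on a set of puddles strictly inside. Along the sequence, all currents leaving this set eventually have the same strict sign. That is impossible, because the set has no lead.

Summing Eq. (4) over the plaquettes inside the loop of $e$ now gives

$$V_e=\sum_{t\sim e}\pm V_t+H_e,\qquad|H_e|\le C\big(\max_{\rm loop}|V|\big)^{1/\alpha_{\max}} .\tag{A2}$$

Thus $H_e$ is smaller than the largest voltage on the loop by a positive power of $I$.

**There are no cancellations.** Fix $\sigma$. Any sequence $I\to0$ has a subsequence on which, for every bond $d$, the orders

$$y_d=\lim\frac{\ln|I_d|}{\ln I}\in[\tfrac12,\infty],\qquad x_d=\alpha_dy_d$$

of the current and voltage exist. Set $y_s=1$. In Eqs. (A1) and (A2), a finite lowest order must occur at least twice.

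Define the *value* of a chain as the product of its $\alpha_t$ divided by the product of its $\alpha_e$. We shall assign parents to bonds so that each finite $y_e$ or $x_t$ is the value of the chain of ancestors ending at that bond. Different bonds have different sets of ancestors, counting themselves. By Eq. (17) their values then differ, and differ from 1.

Proceed by induction on the finite $y_e$ in increasing order. Suppose every bond $e'$ outside $\tau_*$ with $y_{e'}<y_e$ has been treated. By Eq. (A2), some $t\sim e$ has $x_t\le x_e$. Any such $t$ satisfies

$$y_t\le(\alpha_e/\alpha_t)\,y_e<y_e .$$

By Eq. (A1), the lowest order among the bonds $e'\sim t$, including $s$, is then below $y_e$. It belongs to a treated bond or to $s$, so it occurs only once and equals $y_t$. Make that bond the parent of $t$.

The orders $x_t=\alpha_ty_t$ of these bonds $t$ are now chain values, hence distinct. Equation (A2) forces $x_e$ to equal the smallest of them. Make the corresponding $t$ the parent of $e$. The order $y$ drops strictly from $e$ to its parent, so no bond repeats in a chain. This completes the induction.

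All finite $y_e$, together with $y_s$, are therefore distinct. Equation (A1) gives the first relation below for every $t$. All finite $x_t$ are then distinct chain values, and Eq. (A2) gives the second:

$$y_t=\min_{e\sim t}y_e ,\qquad x_e=\min_{t\sim e}x_t .\tag{A3}$$

The first minimum includes $s$ if $t\sim s$. By Eq. (A3), $y_e$ is at most the value of any chain from $s$ to $e$, so it is finite. It also equals one such value, so it is the least of them. Consequently the orders depend on neither the subsequence nor $\sigma$, and every $y_e$ exceeds 1.

**The Hall voltage.** Since all $y_e>1$, we have $\psi^\pm/I=\psi^*+O(I^\theta)$ for some $\theta>0$.

For a power law, the slope (8) lies between two positive constants times $\max(|I^+_d|,|I_d^-|)^{\alpha_d-1}$. We use the derivative if the two currents coincide. For $t\sim e$ it follows that

$$\tilde r_t/\tilde r_e=I^{(x_t-x_e)+(y_e-y_t)+o(1)} .$$

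Both brackets are non-negative by Eq. (A3). They cannot both vanish, because $\alpha_t\neq\alpha_e$.

The test flow of Lemma 2 obeys $|\chi_t|\le1$ by the maximum principle, and $\tilde r_e\chi_e=\sum_{t\sim e}\pm\tilde r_t\chi_t$. After reducing $\theta$ if necessary, $\chi_e=O(I^\theta)$. Hence $\chi=\chi^*+O(I^\theta)$, where $\chi^*$ is the unit flow along $\tau_*$ between the voltage leads. Since $A_i(\chi^*,\psi^*)=s_i(\tau_*)$, Eq. (9) gives Eq. (19).

Finally, Eq. (7) with test pattern $\psi^*$ gives $V=\sum_{t\sim s}\pm V_t+O(I)$. Each of these bonds carries the current $I[1+o(1)]$, so the smallest exponent dominates. Q.E.D.

## Appendix B: Estimates for the Random Mixture

Take $\sigma=+1$ and $T\le1$. Up to bounded factors, the three kinds of bond have resistances

$$r_0=T^{2-2k},\qquad r_1=T^{2-k-k'},\qquad r_2=T^{2-2k'} .$$

Define

$$S(\chi,\psi)=\sum_er_e\chi_e\psi_e,\qquad\|\psi\|^2=S(\psi,\psi),\qquad K(\chi,\psi)=\sum_i(k_i-k)A_i(\chi,\psi).$$

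By Eq. (6), $\rho_{xy}-k=K(\chi,\psi)/|Q|$. The network equations say that $S(\delta,\psi)+K(\delta,\psi)=0$ for every $\delta$ vanishing on the outer faces.

Each puddle has at most six bonds and one lead. Expanding its polygon in terms of the sides that belong to bonds gives

$$|A_i(\chi,\psi)|\le\tfrac12\sum_{e\ni i}|\chi_e|\,\sum_{e\ni i}|\psi_e| .$$

Only $k'$ puddles contribute to $K$, and their bonds have $r_e\ge r_1/D_+$. The Cauchy–Schwarz inequality then gives, for arbitrary patterns,

$$|K(\chi,\psi)|\le\eta\,\|\chi\|\,\|\psi\|,\qquad\eta=6(k'-k)D_+/r_1 .\tag{B1}$$

**Part (a).** Let $\hat\psi$ be any pattern with the same outer values as $\psi$. Taking $\delta=\psi-\hat\psi$ gives $\|\psi\|^2=S(\hat\psi,\psi)+K(\hat\psi,\psi)$. Therefore

$$\|\psi\|\le(1+\eta)\|\hat\psi\| .\tag{B2}$$

We construct a $\hat\psi$ that avoids the $k'$ puddles. Call a bond *good* if both its ends are $k$ puddles. Cut the sample into horizontal strips with heights between $w$ and $2w$, where $w=\lceil\ln^2L\rceil$.

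In a strip $y_0\le y\le y_1$, consider paths of adjacent triangles that enter through the bottom row of bonds. Let $n_f$ be the least number of good bonds crossed in reaching triangle $f$. Let $m$ be the least number crossed by a path that leaves through the top row.

We claim that, almost surely, $m\ge cw$ in all strips for all large $L$. The argument is the thinning inequality of Ref. [19]. Choose $p'$ with $1/2<p'<p$, and turn each $k$ puddle into a $k'$ puddle independently with probability $1-p'/p$.

If $m<cw$, then with probability at least $(1-p'/p)^{cw}$ an optimal path crosses no good bond afterward. The $k'$ ends of the bonds it crosses then form a connected set spanning the strip. At density $1-p'<1/2$, this event has probability at most $CLe^{-\gamma w}$ for some $\gamma>0$, by the exponential decay of subcritical clusters on the triangular lattice [18]. Thus

$$\mathrm{Prob}(m<cw)\le CL\,e^{-\gamma w}(1-p'/p)^{-cw}.$$

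For small $c$ this is summable over strips and over $L$. The Borel–Cantelli lemma proves the claim.

On the triangles of each strip, set

$$\hat\psi_f=y_0+(y_1-y_0)\min(n_f,m)/m .$$

An interior bond that is not good carries no current, including a bond between two strips. An interior good bond carries a bounded current. Each of the $4L$ boundary bonds carries $O(w)$. Hence

$$\|\hat\psi\|^2\le Cr_0L^2+Cr_2Lw^2 ,$$

and the last term is negligible as $L\to\infty$. Vertical strips give the same bound for $\hat\chi$.

Equations (B1) and (B2) now give $\rho_{xx}\le Cr_0$ and $\rho_{xy}-k\le Cr_0/r_1=CT^{k'-k}$. For the lower bound on $\rho_{xx}$, note that the $2L+1$ bonds between adjacent columns carry a total current $L$, and each has $r_e\ge r_0/D_+$.

**Removing the Hall terms.** Let $\chi^0,\psi^0$ solve the ordinary resistor problem with the same outer values. Let $A_i^0=A_i(\chi^0,\psi^0)$. We show that

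$$\Big|\rho_{xy}-\frac1{|Q|}\sum_ik_iA^0_i\Big|\le CT^2 .\tag{B3}$$

Work modulo constants, with $S$ as the scalar product. Write $K(\chi,\psi)=S(\chi,\mathcal K\psi)$, where $\mathcal K$ is antisymmetric and has norm at most $\eta$. Let $P$ project orthogonally onto patterns vanishing on the outer faces, and put $F=P\mathcal KP$. The network equations give $\psi=\psi^0-(1+F)^{-1}P\mathcal K\psi^0$. Therefore

$$(S+K)(\chi,\psi)=(S+K)(\chi^0,\psi^0)+S\big(P\mathcal K\chi^0,(1+F)^{-1}P\mathcal K\psi^0\big).$$

Antisymmetrize in $\chi$ and $\psi$. The antisymmetric part of $(1+F)^{-1}$ is $-F(1-F^2)^{-1}$, whose norm is at most $\eta$. So

$$|K(\chi,\psi)-K(\chi^0,\psi^0)|\le\eta^3\|\chi^0\|\,\|\psi^0\| .$$

A linear trial pattern bounds each squared norm by $Cr_2L^2$. Since $r_2/r_1^3=T^{3k+k'-4}\le T^2$, Eq. (B3) follows.

Equations (13) and (14) also hold for $\chi^0,\psi^0$. The tree weights are then proportional to $\prod_{e\in\tau}r_e^{-1}$.

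**Part (b).** We use the Feder–Mihail theorem [20]: for these weights, the presence of a bond in $\tau$ is non-positively correlated with every increasing function of the other bonds.

Consider the outer faces that can be reached from the faces around $i$ without crossing a lead, or a bond of $\tau$ that does not touch $i$. Since $Q$ is convex, $s_i(\tau)$ is the area of the convex hull of their points. This description defines a decreasing function of the set of bonds not touching $i$. For a bond $e$ touching $i$ we obtain

$$\frac{\partial A_i^0}{\partial\ln(1/r_e)}=\mathrm{Cov}\big(\mathbf 1_{e\in\tau},\,s_i\big)\ge0 .$$

Changing $k_i$ from $k'$ to $k$ raises all conductances at $i$ and leaves the others fixed. It therefore cannot decrease $A_i^0$. Averaging first over $k_i$ gives

$$\overline{k_iA_i^0}\le[pk+(1-p)k']\,\overline{A_i^0}.$$

Summing over $i$ and using Eqs. (6) and (B3) proves (b).

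**Part (c).** Let $U_i$ be the pair of potentials at puddle $i$ for the ordinary flows $\chi^0,\psi^0$. Interpolate $U$ linearly, and let $B_f$ be the unsigned area of the image of triangle $f$.

Let $i$ be a corner of $f$, with adjacent sides $e,e'$. By Ohm's law, $B_f$ equals $r_er_{e'}$ times the area spanned in the $(\chi^0,\psi^0)$ plane by $f$ and its two neighboring faces around $i$. By Eq. (13), that area is an average of areas lying between $0$ and $s_i(\tau)$. Thus $B_f\le r_er_{e'}A_i^0$.

Choose a $k$ corner whenever the triangle has one. Summing over triangles gives

$$\sum_fB_f\le Cr_2^2\sum_{i:\,k_i=k'}A_i^0+Cr_1^2|Q| .\tag{B4}$$

To bound the left side from below, we use the homogenization theorem for stationary ergodic conductances bounded away from zero and infinity [21]. It states that the rescaled potentials converge almost surely, weakly in $H^1$, to those of a uniform medium with the same boundary data. The conductivity of that medium is given by the Dirichlet principle over stationary fields.

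At fixed $T$ the theorem applies here, and the limiting potentials are linear. Let $\rho^0$ be the resistivity tensor of the uniform medium. Jacobians converge as distributions under weak $H^1$ convergence in the plane [21], so

$$\liminf_{L\to\infty}\frac1{|Q|}\sum_fB_f\ge\det\rho^0 .\tag{B5}$$

Consider the clusters formed by bonds with at least one $k$ end, counting isolated puddles as clusters. A site has 18 others within two steps. For $p<1/18$, comparison with a subcritical branching process shows that cluster diameters have an exponential tail.

For a mean field $\mathbf E$, assign to each puddle the trial potential $-\mathbf E\cdot\mathbf X$, where $\mathbf X$ is the center of mass of its cluster. Only bonds between two $k'$ puddles dissipate, and the mean dissipation is at most $C|\mathbf E|^2/r_2$. Hence $\det\rho^0\ge cr_2^2$.

Equations (B4) and (B5) now give

$$\liminf_{L\to\infty}\frac1{|Q|}\sum_{i:\,k_i=k'}A_i^0\ge c-C(r_1/r_2)^2 .$$

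Since $r_1/r_2\to0$ as $T\to0$, Eq. (B3) completes the proof of (c). Q.E.D.

## References

[1] D. Shahar, D. C. Tsui, M. Shayegan, E. Shimshoni and S. L. Sondhi, Science **274**, 589 (1996).

[2] M. Hilke *et al.*, Nature **395**, 675 (1998).

[3] E. Shimshoni and A. Auerbach, Phys. Rev. B **55**, 9817 (1997); cond-mat/9607031.

[4] A. M. Dykhne and I. M. Ruzin, Phys. Rev. B **50**, 2369 (1994); I. M. Ruzin and S. Feng, Phys. Rev. Lett. **74**, 154 (1995).

[5] L. P. Pryadko and A. Auerbach, Phys. Rev. Lett. **82**, 1253 (1999); U. Zülicke and E. Shimshoni, Phys. Rev. B **63**, 241301(R) (2001).

[6] R. Levy and Y. Meir, arXiv:1005.5245.

[7] E. Shimshoni, cond-mat/0406703.

[8] B. I. Shklovskii, Sov. Phys. JETP **45**, 152 (1977); D. Stroud and D. J. Bergman, Phys. Rev. B **30**, 447 (1984); G. W. Milton, Phys. Rev. B **38**, 11296 (1988).

[9] D. J. Bergman, in *Percolation Structures and Processes*, Ann. Israel Phys. Soc. **5** (1983); M. Briane, D. Manceau and G. W. Milton, J. Math. Anal. Appl. **339**, 1468 (2008). Equation (12) is a discrete analog of this Jacobian formula.

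[10] I. M. Ruzin, N. R. Cooper and B. I. Halperin, Phys. Rev. B **53**, 1558 (1996).

[11] F. Kisslinger *et al.*, arXiv:1805.01206; S. Bhattacharjee, J. May-Mann, Y. H. Kwan, T. Devakul and A. Sharpe, arXiv:2604.08654.

[12] R. Kenyon, J. Math. Phys. **41**, 1338 (2000); S. Fomin, Trans. Amer. Math. Soc. **353**, 3563 (2001). The positivity of areas in harmonic embeddings goes back to W. T. Tutte, Proc. London Math. Soc. **13**, 743 (1963).

[13] S. Chaiken, SIAM J. Algebraic Discrete Methods **3**, 319 (1982). Equation (13) is an instance of this theorem.

[14] C. de C. Chamon and E. Fradkin, Phys. Rev. B **56**, 2012 (1997); D. B. Chklovskii and B. I. Halperin, Phys. Rev. B **57**, 3781 (1998).

[15] S. R. Renn and D. P. Arovas, Phys. Rev. B **51**, 16832 (1995).

[16] V. Ambegaokar, B. I. Halperin and J. S. Langer, Phys. Rev. B **4**, 2612 (1971).

[17] X.-G. Wen, Int. J. Mod. Phys. B **6**, 1711 (1992); C. L. Kane and M. P. A. Fisher, Phys. Rev. B **46**, 15233 (1992).

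[18] H. Kesten, *Percolation Theory for Mathematicians* (Birkhäuser, 1982).

[19] M. Aizenman, J. T. Chayes, L. Chayes, J. Fröhlich and L. Russo, Commun. Math. Phys. **92**, 19 (1983).

[20] T. Feder and M. Mihail, Proc. 24th ACM Symposium on Theory of Computing, 26 (1992); R. Lyons and Y. Peres, *Probability on Trees and Networks* (Cambridge, 2016), Sec. 4.2.

[21] S. M. Kozlov, Math. USSR Sb. **57**, 351 (1987); A. Piatnitski and E. Remy, SIAM J. Math. Anal. **33**, 53 (2001); V. V. Jikov, S. M. Kozlov and O. A. Oleinik, *Homogenization of Differential Operators and Integral Functionals* (Springer, 1994).
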